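\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\B}{\mathsf{B}}
\newcommand{\ii}{\mathrm{i}}

\title{Exact formulas and Tracy-Widom fluctuations for stochastic symplectic ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we compute the partition functions of stochastic symplectic ice, the stochastic six-vertex model with U-turn boundary introduced by Zhong. The answer is a contour integral with an explicit integrand built from two Pfaffians. It allows caps that both absorb and emit particles, inhomogeneous columns, and arbitrary top and bottom boundary conditions, and Zhong's functional equations can be read off from it. We then leave the bottom boundary free. For caps that can absorb, we show that its law is exponentially close to the exit law of the stochastic six-vertex model in a half-quadrant, once the number of rows exceeds a constant times the number of columns. Together with a theorem of He, this gives GOE Tracy-Widom fluctuations for the number of particles in the absorbing-and-emitting model with $q>1$, and a GSE/GOE/Gaussian phase transition as the caps vary.
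\end{abstract}

\section{Introduction}\label{Sect.1}

The six-vertex model remains solvable in the presence of a wall if the weights at the wall satisfy the reflection equation of Cherednik and Sklyanin (\cite{Che,Skl}). Lattices whose rows are joined in pairs by U-turns have led to determinant formulas (\cite{Tsu}), to the enumeration of symmetry classes of alternating sign matrices (\cite{Kup}), and to deformations of the symplectic character formula (\cite{HK,Iva}). In probability, the six-vertex model with stochastic weights is known to have Tracy-Widom fluctuations in a quadrant (\cite{BCG}) and on the boundary of a half-quadrant (\cite{He}, building on \cite{BBCW}).

Zhong (\cite{Zho}) joined these two subjects by introducing ``stochastic symplectic ice'', a U-turn lattice with stochastic weights. It comes with two kinds of caps, reflecting and absorbing-and-emitting. The main theorem \cite[Theorem 2.3]{Zho} states that both partition functions, suitably normalized, are invariant under the Weyl group of type C acting on the spectral parameters. The partition functions themselves are not evaluated there, and fluctuation results in the spirit of \cite{BCG} are left open. Colored versions are developed further in \cite{Zho2}.

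Several other works bear on the evaluation problem. For caps that conserve particles and an empty top boundary, Motegi (\cite{Mot1}) expressed U-turn partition functions as explicit symmetric functions. The work closest to ours is that of Garbali, de Gier, Mead and Wheeler (\cite{GGMW}), who use the general stochastic solution of the reflection equation to define two families of symmetric functions, $G$ and $F$. They give an integral formula for $G$ with empty initial configuration. Stochastic symplectic ice corresponds instead to the family $F$, for which they prove symmetry and a Cauchy identity. Subsequent formulas with an arbitrary initial configuration, for the half-line ASEP, assume that the wall inserts particles but never removes them (\cite{GMRW,GGGMW}). The weight functions of \cite{Mot2} also use a triangular boundary matrix. This excludes the absorbing-and-emitting cap. To our knowledge, the partition function has not been evaluated for general boundary conditions when the cap both absorbs and emits.

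The first aim of this paper is to carry out this evaluation. Theorem \ref{Main} gives the partition function for a two-parameter family of caps containing both caps of \cite{Zho}, with one free parameter per column and \underline{arbitrary} top and bottom boundary conditions. There is one integration variable for each particle on the bottom boundary, however many rows the lattice has. Each spectral parameter enters the integrand through one elementary factor, so the functional equations of \cite{Zho} follow at once, and in this greater generality. No other stochastic cap that can absorb satisfies them (Theorem \ref{Func}).

The second aim is a \underline{limit theorem}. Take $2n$ rows and $L$ columns, with an empty top boundary and a free bottom boundary. Equivalently, run the particle system of \cite{Zho} for $2n$ steps, and condition on the event that no particle leaves through the left side. For caps that can absorb, Theorem \ref{TV} shows that the law of the final configuration $\nu$ is within total variation distance $C^L\rho^n$, with $\rho<1$, of the exit law of a stochastic six-vertex model in a half-quadrant. For the absorbing-and-emitting model with $q>1$, we deduce that there is a constant $c_0$ such that
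\begin{equation*}
\mathbb{P}\left(|\nu|\leq \frac{2}{1+\sqrt q}\,L+s\,\frac{q^{1/6}(\sqrt q-1)^{1/3}}{1+\sqrt q}\,L^{1/3}\right)\longrightarrow F_{\mathrm{GOE}}(s)
\qquad\text{as }L\to\infty,\ n\geq c_0L.
\end{equation*}
The limit does not depend on the spectral parameter. Theorem \ref{TW} places this model on the critical line of a phase transition of Baik-Rains type (\cite{BR}). The order $n\asymp L$ cannot be lowered. We do not determine the best $c_0$, and we do not treat the height function away from the wall.

The proofs draw on several known ideas. The diagonalization of the double-row operator is the first step of separation of variables for open spin chains (\cite{Nic}); we reprove it in the normalization that we need. The Pfaffians and the use of a shuffle product in this setting come from \cite{GGMW}; see also \cite{Kup,BFK} for the Pfaffians. Our Proposition \ref{Left} has the same shape as the formula for $G$ in \cite{GGMW}. Proving formulas by exchange relations in the column parameters is a standard device (see e.g. \cite{BK}). The asymptotic analysis of the half-quadrant model is due to He (\cite{He}). His hypotheses exclude the absorbing-and-emitting cap, which we reach by a coupling. A phenomenon related to Theorem \ref{TV} was found by Gorin and Liechty (\cite{GL}), who obtained the quadrant model as a limit of the ferroelectric model with domain wall boundary conditions.

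Section \ref{Sect.2} defines the models, evaluates their partition functions, and recovers the functional equations. Section \ref{Sect.3} contains the comparison with the half-quadrant and the limit theorems.

\section{Stochastic symplectic ice with general caps}\label{Sect.2}

This section is algebraic. The models are defined in Section \ref{Sect.2.1}, and the local relations are collected in Section \ref{Sect.2.2}. Section \ref{Sect.2.3} treats an auxiliary triangular lattice. The partition functions are evaluated in Section \ref{Sect.2.4}, and we return to the functional equations in Section \ref{Sect.2.5}.

\subsection{The models}\label{Sect.2.1}

Fix $q\in\mathbb{C}\setminus\{0,1\}$ and complex numbers $\alpha,\beta,\kappa$, not all zero. We write $[L]=\{1,\dots,L\}$ and
\begin{equation}
b(u)=\frac{q(1-u)}{q-u},\qquad d(u)=\alpha+\kappa u-\beta u^2,\qquad g(u)=\frac{1-u^2}{d(u)}.
\end{equation}

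The lattice has $2n$ rows, numbered upward, and $L$ columns, numbered from right to left. Each edge is labeled $0$ (empty) or $1$ (occupied by a particle); these are the spins $+$ and $-$ of \cite{Zho}. Row $2i$ consists of $\Gamma$ vertices and row $2i-1$ of $\Delta$ vertices. These two rows carry a parameter $x_i$ and are joined on the right by a cap. Column $j$ carries a parameter $y_j$. The weights are given in Figures \ref{Vertices}-\ref{Caps}, and all other patterns have weight $0$. The cap weights depend only on the ratios $\alpha:\beta:\kappa$.

\begin{figure}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
 &0000&1111&0101&1010&1001&0110&1100&0011\\
\hline
\Gamma&1&1&z&qz&1-qz&1-z&0&0\\
\hline
\Delta&1&1&z'&z'/q&0&0&1-z'&1-z'/q\\
\hline
\end{array}
\]
\caption{Vertex weights, with edges read in the order left, top, right, bottom. Here $z=b(x_i/y_j)/q$ and $z'=b(x_iy_j)$.}
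\label{Vertices}
\end{figure}

\begin{figure}[h]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}
\hline
\text{upper edge}\to\text{lower edge}&1\to0&1\to1&0\to1&0\to0\\
\hline
\text{weight}&\alpha g(x_i)&1-\alpha g(x_i)&\beta g(x_i)&1-\beta g(x_i)\\
\hline
\end{array}
\]
\caption{Cap weights}
\label{Caps}
\end{figure}

On the left boundary, the $\Gamma$ rows are occupied and the $\Delta$ rows are empty. The occupied columns form a set $\mu\subseteq[L]$ on the top boundary and a set $\nu\subseteq[L]$ on the bottom boundary. The partition function $Z_{\mu,\nu}(x;y)$ is the sum, over all labelings of the inner edges, of the product of the weights of all vertices and caps.

The models of \cite{Zho}, with spectral parameters $z_1,\dots,z_n$ and partition $\lambda=(\lambda_1,\dots,\lambda_m)$, are obtained by taking
\begin{equation}\label{Spec}
y_j=\sqrt q,\qquad x_i=\sqrt q\,u_i,\quad u_i=\frac{1-qz_i}{1-z_i},\qquad \mu=\emptyset,\qquad \nu=\{\lambda_r+m+1-r:r\in[m]\}.
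\end{equation}
Indeed, then $z=z_i$ and $z'=z_i':=q+1-1/z_i$. The reflecting partition function $Z(\mathcal{S}_{n,L,\lambda,z})$ corresponds to $(\alpha,\beta,\kappa)=(0,0,1)$, and the absorbing-and-emitting one $Z(\mathcal{T}_{n,L,\lambda,z})$ to $(\alpha,\beta,\kappa)=(1,1,0)$.

\subsection{The Yang-Baxter equation and the reflection equation}\label{Sect.2.2}

Let $V$ have basis $\ket0,\ket1$. The space $V_L\otimes\cdots\otimes V_1$ has basis $\ket\mu$, where $\mu\subseteq[L]$ is the set of occupied positions. Let $R(u)$ be the operator on $V\otimes V$ that fixes $\ket{00}$ and $\ket{11}$ and satisfies
\begin{equation}
R(u)\ket{10}=(1-b(u))\ket{10}+b(u)\ket{01},\qquad
R(u)\ket{01}=\Big(1-\frac{b(u)}q\Big)\ket{01}+\frac{b(u)}q\ket{10}.
\end{equation}
We write $R_j(u)$ for its action on $V_{j+1}\otimes V_j$. Let $K(u)$ act on $V_1$ by
\begin{equation}
K(u)\ket1=(1-\alpha g(u))\ket1+\alpha g(u)\ket0,\qquad K(u)\ket0=(1-\beta g(u))\ket0+\beta g(u)\ket1.
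\end{equation}
A $\Gamma$ vertex is the matrix $R(x_i/y_j)$, read from (left, top) to (bottom, right). A $\Delta$ vertex is $R(x_iy_j)$, read from (top, right) to (left, bottom). A cap is $K(x_i)$.

\begin{proposition}\label{Rel}
We have $R(u)R(1/u)=1$, $K(u)K(1/u)=1$, and
\begin{align}
R_j(u)R_{j+1}(uv)R_j(v)&=R_{j+1}(v)R_j(uv)R_{j+1}(u),\\
K(v)R_1(uv)K(u)R_1(u/v)&=R_1(u/v)K(u)R_1(uv)K(v).\label{RE}
\end{align}
\end{proposition}

These are the standard relations of the stochastic six-vertex model with a boundary; see \cite[Section 2]{GGMW}. The paths of that paper are our empty edges, and its $q$, $h(u)$ and $-1/(ac)$ are our $1/q$, $\alpha g(u)$ and $\beta/\alpha$.

As (\ref{RE}) is sensitive to conventions, we indicate a direct check. Up to scalars, $R_1(u)=T+\mathsf r(u)$ and $K(u)=U+\mathsf k(u)$, where $T=R_1(0)$, $U\ket1=\alpha\ket0$, $U\ket0=\beta\ket1+(\alpha-\beta)\ket0$, and
\[
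\mathsf r(u)=\frac{(1-q^{-1})u}{1-u},\qquad \mathsf k(u)=\frac{u(\kappa+(\alpha-\beta)u)}{1-u^2}.
\]
On the four basis vectors one finds $T^2=(1-q^{-1})T+q^{-1}$, $U^2=(\alpha-\beta)U+\alpha\beta$ and $TUTU=UTUT$. So the difference of the two sides of (\ref{RE}) is proportional to $UT-TU$ times
\[
(1-q^{-1})\mathsf k(u)+\mathsf r(uv)\big(\alpha-\beta+\mathsf k(u)+\mathsf k(v)\big)+\mathsf r(u/v)\big(\mathsf k(u)-\mathsf k(v)\big)=0.
\]

The hyperoctahedral group $B_L$ acts on $y=(y_1,\dots,y_L)$. Its generator $\sigma_0$ inverts $y_1$, and its generator $\sigma_j$ ($1\leq j<L$) exchanges $y_j$ and $y_{j+1}$. Attach the operator $K(y_1)$ to the step $y\to\sigma_0y$, and $R_j(y_{j+1}/y_j)$ to the step $y\to\sigma_jy$. Operators on disjoint tensor factors commute, so by Proposition \ref{Rel} this assignment respects all the Coxeter relations. Hence, for generic $y$, the product along a path from $y$ to a point $y'$ of its orbit depends only on the endpoints. We call it $M_{y',y}$. It has the following properties.
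\begin{itemize}
\item[(M1)] $M_{y'',y'}M_{y',y}=M_{y'',y}$, and each column of $M_{y',y}$ sums to $1$.
\item[(M2)] If $y'$ is a permutation of $y$, then $M_{y',y}$ is a product of $R$-matrices. It therefore fixes $\ket\emptyset$, $\ket{[L]}$, $\bra\emptyset$ and $\bra{[L]}$.
\item[(M3)] If $y'_L=y_L$, then $M_{y',y}$ is the identity on $V_L$ tensored with the corresponding operator for $L-1$ positions.
\end{itemize}

Now add a position $L+1$ with a single parameter $x$, and define the double-row operator
\begin{equation}\label{DefB}
\B(x;y)=\bra0_{L+1}\,M_{(y,1/x),(y,x)}\,\ket1_{L+1}.
\end{equation}
Moving $x$ to position $1$, inverting it, and moving it back gives
\[
M_{(y,1/x),(y,x)}=R_L(xy_L)\cdots R_1(xy_1)K(x)R_1(x/y_1)\cdots R_L(x/y_L).
\]
This is a $\Gamma$ row, followed by a cap and a $\Delta$ row. Therefore
\begin{equation}\label{ZB}
Z_{\mu,\nu}(x;y)=\bra\nu\B(x_1;y)\cdots\B(x_n;y)\ket\mu.
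\end{equation}
By (M1) and (M3), for every $y'$ in the orbit of $y$,
\begin{equation}\label{Int}
M_{y',y}\B(x;y)=\B(x;y')M_{y',y}.
\end{equation}
A double row with full top boundary has only one state of nonzero weight, and so does a double row with empty bottom boundary. In both states the cap absorbs a particle, and we get
\begin{equation}\label{Frozen}
\B(x;y)\ket{[L]}=\alpha g(x)\prod_{j=1}^Lb(xy_j)\,\ket{[L]},\qquad
\bra\emptyset\B(x;y)=\alpha g(x)\prod_{j=1}^Lb(x/y_j)\,\bra\emptyset.
\end{equation}

\subsection{The triangular lattice}\label{Sect.2.3}

For $v=(v_1,\dots,v_k)$, let $v^{-1}=(1/v_1,\dots,1/v_k)$ and $v^*=(1/v_k,\dots,1/v_1)$. On $V_k\otimes\cdots\otimes V_1$ we define
\begin{equation}\label{Tri}
\Theta(v)=\Theta_k\cdots\Theta_1,\qquad \Theta_r=R_{k-r}(v_rv_k)\cdots R_1(v_rv_{r+1})K(v_r).
\end{equation}
In step $r$, the line with parameter $v_r$ is reflected and then crosses all the lines that have not yet been reflected. Thus $\Theta(v)=M_{v^*,v}$. By (M2), the matrix elements of $\Theta(v)$ between the empty and full states are symmetric in $v$, and equal those of $M_{v^{-1},v}$.

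To describe them, put
\begin{equation}
N(v)=\prod_{r=1}^k\alpha g(v_r)\prod_{r<s}b(v_rv_s),\qquad \eta(u)=\frac{\kappa u+\alpha-\beta}{1-u^2},
\end{equation}
and
\begin{equation}\label{DefP}
P_\tau(w_1,\dots,w_k)=\prod_{r<s}\frac{1-\tau w_rw_s}{w_r-w_s}\,
\Pf\left[\frac{w_r-w_s}{1-w_rw_s}\left(\eta(w_r)\eta(w_s)+\frac{\alpha\beta(1-\tau)}{1-\tau w_rw_s}\right)\right]_{r,s=1}^k.
\end{equation}
For odd $k$, the skew-symmetric matrix is enlarged by a last row and column, with entry $\eta(w_r)$ in position $(r,k+1)$. For $k=0$ we set $P_\tau=1$. The function $P_\tau$ is symmetric, and its only possible poles are at $w_rw_s=1$, $r\leq s$. In $k$ variables we write
\begin{equation}
P=P_{1/q},\qquad \overline P=(-1)^kq^{-\binom k2}P_q,
\end{equation}
and, if $\alpha\neq0$, also $E=\alpha^{-k}P$ and $\overline E=\alpha^{-k}\overline P$.

\begin{lemma}\label{TriLem}
If $\alpha\neq0$, then
\[
\bra\emptyset\Theta(v)\ket{[k]}=N(v),\qquad
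\bra\emptyset\Theta(v)\ket\emptyset=N(v)E(v),\qquad
\bra{[k]}\Theta(v)\ket{[k]}=N(v)\overline E(v^{-1}).
\]
\end{lemma}

\begin{proof}
For the first identity, use $M_{v^{-1},v}$ and invert $v_k$ first. The remaining steps do not act on $V_k$. So by (\ref{DefB}) and (\ref{Frozen}), the first inversion contributes the factor $\alpha g(v_k)\prod_{r<k}b(v_rv_k)$. The identity follows by induction on $k$.

Call the other two matrix elements $A_0(v)$ and $A_1(v)$. In our notation, the Pfaffian formula of \cite[Theorem 1.5]{GGMW} states that for even $k$ and $\epsilon=1$,
\begin{equation}\label{PfA}
A_\epsilon(v)=\prod_{r<s}\frac{1-v_rv_s}{v_r-v_s}\,\Pf\left[\frac{v_r-v_s}{1-v_rv_s}A_\epsilon(v_r,v_s)\right]_{r,s=1}^k.
\end{equation}
Exchanging the labels $0$ and $1$ turns $R(u)$ and $K(u)$ into $R(1/u)$ and $K(1/u)$ with $(q,\alpha,\beta,\kappa)$ replaced by $(1/q,\beta,\alpha,-\kappa)$. The ratio $(1-v_rv_s)/(v_r-v_s)$ is unchanged when both variables are inverted. Hence (\ref{PfA}) also holds for $\epsilon=0$.

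For odd $k$, we may assume by continuity that $d(1)\neq0$. Then $K(1)$ is the identity, so $A_\epsilon(v)=A_\epsilon(1,v)=A_\epsilon(v,1)$. Apply (\ref{PfA}) to $(v,1)$. The prefactor and the last column each contribute a sign $-1$. So (\ref{PfA}) holds for odd $k$, with the matrix enlarged by the entries $A_\epsilon(v_r)$.

From (\ref{Tri}) we compute $A_0(u)=g(u)\eta(u)$, $A_1(u)=-g(u)\eta(1/u)$, and
\begin{align*}
A_0(u,u')&=A_0(u)A_0(u')+\alpha\beta\, g(u)g(u')\frac{1-q^{-1}}{1-q^{-1}uu'},\\
A_1(u,u')&=A_1(u)A_1(u')+\alpha\beta\, g(u)g(u')\frac{1-q}{1-q/(uu')}.
\end{align*}
It remains to divide (\ref{PfA}) by $N(v)$ and to use
\[
\frac{1-uu'}{(u-u')\,b(uu')}=\frac{1-q^{-1}uu'}{u-u'}=q^{-1}\,\frac{1-q/(uu')}{1/u-1/u'}.\qedhere
\]
\end{proof}

\subsection{Evaluation of the partition functions}\label{Sect.2.4}

By a ``family'' $f$ we mean a choice of one symmetric function of $k$ variables for each $k\geq0$. A function of one variable is regarded as a family that vanishes for $k\neq1$. Write $w_A=(w_r)_{r\in A}$. The shuffle product of two families is
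\begin{equation}
(f*f')(w_1,\dots,w_k)=\sum_{A\sqcup A'=[k]}f(w_A)f'(w_{A'})\prod_{r\in A,\,s\in A'}\frac1{b(w_r/w_s)}.
\end{equation}
It is associative. It also preserves holomorphy, because a symmetric function cannot have a simple pole along $w_r=w_s$. Juxtaposition of families denotes the pointwise product. We need the functions
\begin{equation}
\chi_\ell(w)=\frac{q-1}{q-w/y_\ell}\prod_{j<\ell}b(w/y_j),\qquad
\varphi_\ell(w)=\frac1{w-y_\ell}\prod_{j<\ell}\frac1{b(w/y_j)},
\end{equation}
and the family
\begin{equation}\label{DefPi}
\Pi(w_1,\dots,w_k)=\prod_{r=1}^k\prod_{i=1}^n\frac{b(x_iw_r)}{b(x_i/w_r)}
=\prod_{r=1}^k\prod_{i=1}^n\frac{(1-x_iw_r)(qw_r-x_i)}{(q-x_iw_r)(w_r-x_i)}.
\end{equation}

We assume that the parameters are nonzero, that the weights are finite, and that
\begin{equation}\label{Ass}
y_jy_l\neq1,\qquad y_j\neq qy_l,\qquad x_i\notin\{y_j,q/y_j\}\qquad\text{for all }i,j,l.
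\end{equation}
The $y_j$ may coincide, and so may the $x_i$; in particular $y_1=\cdots=y_L=\sqrt q$ is allowed. Let $\mathcal D$ be a union of disjoint closed discs centered at the distinct values of the $y_j$, so small that these assumptions hold for all $y\in\mathcal D^L$. For $\nu=\{\nu_1>\cdots>\nu_m\}$ and a family $F$ holomorphic on $\mathcal D$, define
\begin{equation}\label{DefI}
\mathcal I_\nu(F)=\oint_{\partial\mathcal D}\!\!\cdots\oint_{\partial\mathcal D}F(w_1,\dots,w_m)\prod_{r<s}b(w_r/w_s)\prod_{r=1}^m\varphi_{\nu_r}(w_r)\frac{dw_r}{2\pi\ii}.
\end{equation}
We can now state our main theorem.

\begin{theorem}\label{Main}
Let $\mu=\{\mu_1>\cdots>\mu_p\}$ and $\nu=\{\nu_1>\cdots>\nu_m\}$ be arbitrary subsets of $[L]$. If $\alpha\neq0$, then
\begin{equation}\label{MainEq}
Z_{\mu,\nu}(x;y)=\alpha^{n+p-m}\prod_{i=1}^n\Big(g(x_i)\prod_{j=1}^Lb(x_i/y_j)\Big)\;
\mathcal I_\nu\Big(\big(\Pi\,(\chi_{\mu_1}*\cdots*\chi_{\mu_p}*P)\big)*\overline P\Big).
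\end{equation}
For $\alpha=0$ the formula holds as written if $m\leq n+p$ (with $0^0=1$), and as a limit otherwise.
\end{theorem}

For example, under (\ref{Spec}) the absorbing-and-emitting partition function is
\begin{equation}\label{TFormula}
Z(\mathcal T_{n,L,\lambda,z})=\prod_{i=1}^n(qz_i)^L\oint\!\cdots\oint\big((\Pi P)*\overline P\big)(w)\prod_{r<s}b(w_r/w_s)\prod_{r=1}^m\frac{b(w_r/\sqrt q)^{-(\lambda_r+m-r)}}{w_r-\sqrt q}\frac{dw_r}{2\pi\ii},
\end{equation}
where the contours are small circles around $\sqrt q$. Here $\eta=0$, and (\ref{DefP}) is Kuperberg's Pfaffian for off-diagonally symmetric alternating sign matrices (\cite{Kup}). For $\lambda=(0,0)$ the integral equals $q^{-1}\big(1-\prod_i(z_i'/(qz_i))^2\big)$. The formula for $Z(\mathcal S_{n,L,\lambda,z})$ is (\ref{TFormula}) with $m=n$, $\alpha\beta=0$, $\eta(u)=u/(1-u^2)$, and the extra factor $\prod_i(1/x_i-x_i)$.

We deduce Theorem \ref{Main} from Propositions \ref{Diag}-\ref{Right}. The first diagonalizes $\B$, and the other two compute its left and right eigenvectors. In all three, $\alpha\neq0$ and $y$ is generic. For $S\subseteq[L]$, let $S^c=[L]\setminus S$, and let $y^S$ be obtained from $y$ by inverting the coordinates in $S$. This should be distinguished from the subvector $y_S$. Define
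\begin{equation}
\phi_S=\bra\emptyset M_{y^S,y},\qquad \psi_S=M_{y,y^{S^c}}\ket{[L]},\qquad
\Lambda_S(x)=\alpha g(x)\prod_{j\in S}b(xy_j)\prod_{j\in S^c}b(x/y_j).
\end{equation}
We will use the factorization
\begin{equation}\label{NFact}
N(y^{S^c})=N(y_S)\,N(y_{S^c}^{-1})\prod_{j\in S,\,l\in S^c}b(y_j/y_l).
\end{equation}

\begin{proposition}\label{Diag}
We have $\phi_S\B(x;y)=\Lambda_S(x)\phi_S$ and $\B(x;y)\psi_S=\Lambda_S(x)\psi_S$. Moreover,
\begin{equation}\label{Spectral}
\B(x_1;y)\cdots\B(x_n;y)=\sum_{S\subseteq[L]}\frac{\prod_{i=1}^n\Lambda_S(x_i)}{N(y^{S^c})}\,\psi_S\phi_S.
\end{equation}
\end{proposition}

\begin{proposition}\label{Left}
For $\mu=\{\mu_1>\cdots>\mu_p\}$ and $S\subseteq[L]$,
\begin{equation}\label{LeftEq}
\phi_S\ket\mu=N(y_S)\,(\chi_{\mu_1}*\cdots*\chi_{\mu_p}*E)(y_S).
\end{equation}
\end{proposition}

\begin{proposition}\label{Right}
For every family $f$ holomorphic on $\mathcal D$, and generic $y$ in the interior of $\mathcal D^L$,
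\begin{equation}\label{RightEq}
\sum_{S\subseteq[L]}\frac{N(y_S)f(y_S)}{N(y^{S^c})}\,\bra\nu\psi_S=\mathcal I_\nu(f*\overline E).
\end{equation}
The genericity condition on $y$ does not depend on $f$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\alpha\neq0$ and let $y$ be generic. Note that $\prod_i\Lambda_S(x_i)=\Pi(y_S)\prod_i\Lambda_\emptyset(x_i)$. Insert (\ref{Spectral}) and (\ref{LeftEq}) into (\ref{ZB}), and apply Proposition \ref{Right} with $f=\Pi\,(\chi_{\mu_1}*\cdots*\chi_{\mu_p}*E)$. This gives
\[
Z_{\mu,\nu}(x;y)=\prod_{i=1}^n\Lambda_\emptyset(x_i)\;\mathcal I_\nu(f*\overline E).
\]
In each term of the shuffle product, $E$ and $\overline E$ together take $m-p$ variables. Replacing them by $P$ and $\overline P$ produces the factor $\alpha^{p-m}$, which proves (\ref{MainEq}) for generic $y$. With the contours fixed, both sides are holomorphic in $y$ in the interior of $\mathcal D^L$, so genericity can be dropped. The case $\alpha=0$ follows by continuity in $\alpha$.
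\end{proof}

We now prove the three propositions in turn. A hat marks an object built from the $L-1$ columns with parameters $\hat y=(y_1,\dots,y_{L-1})$.

\subsubsection{Proof of Proposition \ref{Diag}}

\begin{proof}
The eigenvector equations follow from (\ref{Int}) and (\ref{Frozen}), applied at the parameters $y^S$ and $y^{S^c}$. For generic $y$, the rational functions $\Lambda_S(x)$ have distinct zero sets. Hence $\phi_S\psi_{S'}=0$ for $S\neq S'$. Since $y^S=(y^{S^c})^{-1}$, Lemma \ref{TriLem} gives
\[
\phi_S\psi_S=\bra\emptyset M_{y^S,y^{S^c}}\ket{[L]}=N(y^{S^c})\neq0.
\]
So the $2^L$ vectors $\psi_S$ form a basis, and the covectors $\phi_S/N(y^{S^c})$ form the dual basis. This proves (\ref{Spectral}).
\end{proof}

\subsubsection{Proof of Proposition \ref{Left}}

\begin{proof}
We use induction on $p$, for all $L$ at once. If $p=0$, then by (M2) we may move the coordinates in $S$ to the positions $1,\dots,|S|$. The claim then follows from (M3) and Lemma \ref{TriLem}.

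Let $p\geq1$, and suppose first that $\mu_1=L$. We have $\chi_L(y_j)=0$ for $j<L$, and $\chi_L(y_L)=\prod_{j<L}b(y_L/y_j)$. If $L\notin S$, the right side of (\ref{LeftEq}) therefore vanishes, and the left side vanishes by (M3). If $L\in S$, put $S'=S\setminus\{L\}$ and invert $y_L$ first. By (\ref{DefB}), (M3) and Proposition \ref{Diag},
\[
\phi_S\ket\mu=\hat\phi_{S'}\,\B(y_L;\hat y)\ket{\mu\setminus\{L\}}=\hat\Lambda_{S'}(y_L)\,\hat\phi_{S'}\ket{\mu\setminus\{L\}}.
\]
On the right side of (\ref{LeftEq}), the only surviving terms are those in which $\chi_L$ takes the variable $y_L$. So the right side for $(S,\mu)$ equals the right side for $(S',\mu\setminus\{L\})$ multiplied by
\[
\frac{N(y_S)}{N(y_{S'})}\cdot\frac{\chi_L(y_L)}{\prod_{j\in S'}b(y_L/y_j)}
=\alpha g(y_L)\prod_{j\in S'}b(y_Ly_j)\prod_{j\in S^c}b(y_L/y_j)=\hat\Lambda_{S'}(y_L).
\]
This proves the claim when $\mu_1=L$.

We now lower $\mu_1$ one step at a time. Suppose that $\mu_1=j+1$ and $j\notin\mu$. Let $\mu'$ be obtained by replacing $j+1$ with $j$, and put $c=b(y_{j+1}/y_j)\neq0$. By (M1) and (M2), $\phi_S(y)=\phi_{\sigma_jS}(\sigma_jy)R_j(y_{j+1}/y_j)$. Hence
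\begin{equation}\label{Ex1}
\phi_S(y)\ket\mu=(1-c)\,\phi_{\sigma_jS}(\sigma_jy)\ket\mu+c\,\phi_{\sigma_jS}(\sigma_jy)\ket{\mu'}.
\end{equation}
This relation determines the values at $\mu'$ from those at $\mu$. So it suffices to check it for the right side of (\ref{LeftEq}).

The vector $(\sigma_jy)_{\sigma_jS}$ is a rearrangement of $y_S$, and the functions $\chi_{\mu_2},\dots,\chi_{\mu_p}$ do not involve the parameters $y_j,y_{j+1}$. By linearity of the shuffle product, we only need
\[
\chi_{j+1}(w;y)=(1-c)\chi_{j+1}(w;\sigma_jy)+c\,\chi_j(w;\sigma_jy).
\]
Put $u=w/y_j$ and $v=w/y_{j+1}$. After cancelling common factors, this reads $1-u=(1-c)(1-v)+c(1-u/q)$. It holds because $c=(v-u)/(v-u/q)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{Right}}

\begin{proof}
We start with $\nu=[m]$, so that $\nu_r=m+1-r$. In (\ref{DefI}), the only pole in $w_m$ is the simple pole at $y_1$. After this residue is taken, the factors $b(w_r/y_1)$ cancel the factors $1/b(w_r/y_1)$ in the other functions $\varphi_{\nu_r}$. The only pole in $w_{m-1}$ is then at $y_2$, and so on. Thus
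\begin{equation}\label{Base}
\mathcal I_{[m]}(F)=F(y_1,\dots,y_m).
\end{equation}

Consider the left side of (\ref{RightEq}) for $\nu=[m]$, and suppose that $L>m$. The terms with $L\in S$ vanish by (M3). If $L\notin S$, pass from $y^{S^c}$ to $y$ by inverting the last coordinate last. By (\ref{DefB}) and Proposition \ref{Diag},
\[
\bra{[m]}\psi_S=\bra{[m]}\B(1/y_L;\hat y)\hat\psi_S=\hat\Lambda_S(1/y_L)\bra{[m]}\hat\psi_S.
\]
Now $\hat\Lambda_S(1/y_L)$ is exactly the product of the factors of $N(y^{S^c})$ that involve $y_L$. So the left side is unchanged when column $L$ is deleted, and we may assume that $L=m$. In that case (M2), (M3) and Lemma \ref{TriLem} give $\bra{[m]}\psi_S=N(y_{S^c}^{-1})\overline E(y_{S^c})$. By (\ref{NFact}), the left side equals $(f*\overline E)(y_1,\dots,y_m)$, which agrees with (\ref{Base}).

For general $\nu$, fix $f$ and let $\Psi_\nu(y)$ denote the left side of (\ref{RightEq}). By (M1) and (M2), $\psi_{\sigma_jS}(\sigma_jy)=R_j(y_{j+1}/y_j)\psi_S(y)$. The scalar coefficient of $\psi_S$ in (\ref{RightEq}) is invariant under $(S,y)\mapsto(\sigma_jS,\sigma_jy)$. Suppose that $j\in\nu$ and $j+1\notin\nu$, and let $\nu'$ be obtained by replacing $j$ with $j+1$. With $c=b(y_{j+1}/y_j)$ as before, we obtain
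\begin{equation}\label{Ex2}
\Psi_\nu(\sigma_jy)=(1-c/q)\Psi_\nu(y)+c\,\Psi_{\nu'}(y).
\end{equation}
Every $m$-element subset of $[L]$ is reached from $[m]$ by such moves. So it suffices to check (\ref{Ex2}) for $\mathcal I_\nu(F)$, with $F$ fixed.

For $\ell\notin\{j,j+1\}$, the function $\varphi_\ell$ is symmetric in $y_j,y_{j+1}$. Hence only one factor of the integrand changes, and (\ref{Ex2}) reduces to
\[
\frac1{w-y_{j+1}}=\frac{1-c/q}{w-y_j}+\frac{c\,(w/q-y_j)}{(w-y_j)(w-y_{j+1})}.
\]
This holds because $c=(y_j-y_{j+1})/(y_j-y_{j+1}/q)$.
\end{proof}

\subsection{The functional equations and their converse}\label{Sect.2.5}

We now recover the main theorem of \cite{Zho}, and show that our family of caps is its natural range of validity. For general caps, the symmetry under permutations is already contained in \cite{Skl,GGMW}.

\begin{theorem}\label{Func}
For all $\mu,\nu\subseteq[L]$, the rational function
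\[
Z_{\mu,\nu}(x;y)\Big/\prod_{i=1}^n\Big(g(x_i)\prod_{j=1}^Lb(x_i/y_j)\Big)
\]
is invariant under permutations of $x_1,\dots,x_n$ and under each substitution $x_i\mapsto q/x_i$.

Conversely, replace $\alpha g$ and $\beta g$ in Figure \ref{Caps} by arbitrary rational functions $\mathsf a\not\equiv0$ and $\mathsf e$. If $Z_{\emptyset,\{1\}}(x_1,x_2;y_1)$ is symmetric in $x_1,x_2$ for all $y_1$, then $\mathsf a=\alpha g$ and $\mathsf e=\beta g$ for some $\alpha,\beta,\kappa$.
\end{theorem}

\begin{proof}
By Theorem \ref{Main}, the normalized partition function depends on $x$ only through $\Pi$. Each factor of (\ref{DefPi}) is invariant under $x_i\mapsto q/x_i$. This proves the first claim for $\alpha\neq0$, and the case $\alpha=0$ follows by continuity.

For the converse, let $L=1$, $b_1=b(x/y_1)$ and $b_2=b(xy_1)$. The matrix $\B(x;y_1)$ is triangular, with diagonal entries $\mathsf ab_1$ and $\mathsf ab_2$ and off-diagonal entry
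\[
(1-b_1)(1-\mathsf e)b_2+b_1(1-\mathsf a)(1-b_2/q).
\]
The assumed symmetry says that the ratio of this entry to $\mathsf a(b_2-b_1)$ does not depend on $x$. The ratio equals
\[
\frac1{1-y_1^2}\left(1-\frac{\mathsf e}{\mathsf a}+y_1\,\frac{1-\mathsf a-x^2(1-\mathsf e)}{x\mathsf a}\right).
\]
Hence $\mathsf e=\beta\mathsf a$ and $1-\mathsf a-x^2(1-\mathsf e)=\kappa x\mathsf a$ for constants $\beta,\kappa$. This is the claim, with $\alpha=1$.
\end{proof}

Under (\ref{Spec}), the substitution $x_i\mapsto q/x_i$ becomes $u_i\mapsto1/u_i$, that is, $z_i\mapsto1/z_i'$. Also $b(x_i/y_j)=qz_i$. For the absorbing-and-emitting cap we have $g=1$. For the reflecting cap we have
\[
1-(q+1)z_i+\frac{qz_i}{z_i'}=g(x_i)\,\frac{\sqrt q\,(q-1)u_i}{(q-u_i)(1-qu_i)},
\]
and the last fraction is invariant under $u_i\mapsto1/u_i$. So both assertions of \cite[Theorem 2.3]{Zho} are special cases of Theorem \ref{Func}.

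\section{Asymptotics of stochastic symplectic ice}\label{Sect.3}

In this section, the weights are probabilities and the lattice is large. Section \ref{Sect.3.1} defines two probability measures on subsets of $[L]$. They are compared in Section \ref{Sect.3.2}, and the limit laws are derived in Section \ref{Sect.3.3}.

\subsection{The probability measures}\label{Sect.3.1}

Fix $q>0$ with $q\neq1$, and fix $z$ with
\[
\frac1{q+1}<z<\min\Big\{1,\frac1q\Big\}.
\]
Put $z'=q+1-1/z$. Then $0<z'<qz$, since $qz-z'=(1-z)(1-qz)/z$. All vertices have the weights of Figure \ref{Vertices} with these values of $z$ and $z'$. Each cap absorbs an arriving particle with probability $\alpha\in(0,1]$. If no particle arrives, it emits one with probability $\beta\in[0,1]$. The absorbing-and-emitting model is the case $\alpha=\beta=1$.

Every such model belongs to the family of Section \ref{Sect.2.1}. Namely, set
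\begin{equation}\label{Par}
a=\frac1{\sqrt q},\qquad \xi=\sqrt q\,\frac{1-qz}{1-z},\qquad \kappa=\frac{(1-\alpha)-\xi^2(1-\beta)}{\xi},
\end{equation}
and take $x_i=\xi$ and $y_j=1/a$. The choice of $\kappa$ gives $g(\xi)=1$. The bounds on $z$ imply that $\xi>0$ and that $a$ lies strictly between $\xi$ and $1$.

Start from an empty top boundary and sample the rows from top to bottom, with one particle entering each $\Gamma$ row from the left. As explained in \cite[Section 2.1]{Zho}, $Z_{\emptyset,\nu}$ is the probability that no particle leaves through the left side and that the final configuration is $\nu$. We define
\begin{equation}
\mathcal Z_{n,L}=\sum_{\nu\subseteq[L]}Z_{\emptyset,\nu},\qquad \mathbb P_{n,L}(\nu)=\frac{Z_{\emptyset,\nu}}{\mathcal Z_{n,L}}.
\end{equation}

The second measure is
\begin{equation}
\pi_L(\nu)=\bra\nu\Theta(a,\dots,a)\ket{[L]}.
\end{equation}
By (\ref{Tri}), it is the law of the top boundary of the stochastic six-vertex model on the half-quadrant $\{(i,j):1\leq i\leq j\leq L\}$, studied in \cite{BBCW,He}. There a particle enters every row from the left, and row $j$ turns upward into column $j$ at the diagonal, where $K(a)$ acts. A lone particle passes straight through a vertex with probability $b(a^2)=q/(q+1)$ if it moves horizontally, and with probability $1/(q+1)$ if it moves vertically. Column $j$ ends at our position $L+1-j$.

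\begin{lemma}\label{Pos}
The entries of $K(a)$ lie in $[0,1]$, and $g(a)>0$. Hence $\pi_L$ is a probability measure, and
\begin{equation}
\pi_L(\emptyset)=(\alpha g(a))^L\Big(\frac q{q+1}\Big)^{\binom L2}>0.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\frac1{g(u)}-\alpha=\frac{u(\kappa+(\alpha-\beta)u)}{1-u^2},\qquad \frac1{g(u)}-\beta=\frac{\kappa u+(\alpha-\beta)}{1-u^2},
\]
and both expressions are non-negative at $u=\xi$. Since $a$ lies between $\xi$ and $1$, the vectors $(1,a)$ and $(a,1)$ are non-negative combinations of $(1,\xi)$ and $(\xi,1)$. Also $1-a^2$ has the same sign as $1-\xi^2$. So both expressions are non-negative at $u=a$, that is, $1/g(a)\geq\max\{\alpha,\beta\}>0$. The value of $\pi_L(\emptyset)$ is given by Lemma \ref{TriLem}.
\end{proof}

\subsection{Comparison with the half-quadrant model}\label{Sect.3.2}

\begin{theorem}\label{TV}
Let $z'/(qz)<\rho<1$, and put
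\[
W_{n,L}=\frac{\pi_L(\emptyset)\,\mathcal Z_{n,L}}{\alpha^n(qz)^{nL}}.
\]
There is a constant $C>1$, depending only on $q,z,\alpha,\beta,\rho$, such that for all $n,L\geq1$,
\begin{equation}
d_{\mathrm{TV}}(\mathbb P_{n,L},\pi_L)\leq1-W_{n,L}\leq C^L\rho^n.
\end{equation}
\end{theorem}

In particular, the probability that no particle leaves the absorbing-and-emitting model is
\[
\mathcal Z_{n,L}=(qz)^{nL}(1+q^{-1})^{\binom L2}\big(1-O(C^L\rho^n)\big).
\]
The idea of the proof is that $\pi_L$ is a non-negative eigenvector of $\B$. This reduces the comparison of the two measures to an estimate of the single number $W_{n,L}$, which Proposition \ref{Diag} computes.

\begin{proof}
By (M2), $\psi_\emptyset=\Theta(y^*)\ket{[L]}$ for generic $y$. This expression is regular at $y_1=\cdots=y_L=1/a$, where it is the vector $\pi_L$. So at that point Proposition \ref{Diag} gives $\B\pi_L=\alpha(qz)^L\pi_L$, where $\B=\B(\xi;y)$. The entries of $\B$ and of $\pi_L$ are non-negative. Therefore
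\[
\alpha^n(qz)^{nL}\pi_L(\nu)=\bra\nu\B^n\pi_L\geq\pi_L(\emptyset)\,Z_{\emptyset,\nu}.
\]
This says that $\pi_L\geq W_{n,L}\,\mathbb P_{n,L}$, which gives the first inequality and shows that $0<W_{n,L}\leq1$.

For the second inequality, keep $x_i=\xi$, let $y$ vary near $(1/a,\dots,1/a)$, and put
\[
W(y)=N(y^{-1})\,\Lambda_\emptyset(\xi)^{-n}\sum_\nu Z_{\emptyset,\nu}(x;y).
\]
This function is holomorphic, and $W(1/a,\dots,1/a)=W_{n,L}$. By (M1), the entries of $\psi_S$ sum to $1$. Hence for generic $y$, the formulas (\ref{Spectral}), (\ref{LeftEq}) and (\ref{NFact}) give
\begin{equation}\label{WSum}
W(y)=\sum_{S\subseteq[L]}F(y_S)\prod_{j\in S,\,l\in S^c}\frac{\omega(y_j,y_l)}{y_j-y_l},
\end{equation}
where
\[
F(w)=\Pi(w)E(w)N(w^{-1}),\qquad \omega(w,w')=\Big(\frac wq-w'\Big)\,b\Big(\frac1{ww'}\Big).
\]

Choose a closed disc $\mathcal D$ centered at $1/a=\sqrt q$, independent of $n$ and $L$, so small that the following hold for $w,w'\in\mathcal D$.
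\begin{itemize}
\item The functions $b(\xi w)$, $b(\xi/w)^{\pm1}$, $g(1/w)$, $1/g(w)$, $b(1/(ww'))$, $1/b(ww')$ and $\omega(w,w')^{\pm1}$ are holomorphic.
\item $|b(\xi w)/b(\xi/w)|\leq\rho$.
\end{itemize}
This is possible because $q\neq1$, $g(a)$ is finite, $b(1/q)=q/(q+1)$, and $b(\xi w)/b(\xi/w)=z'/(qz)$ at the center.

The term $S=\emptyset$ of (\ref{WSum}) is $1$. For distinct $y_j$ inside $\mathcal D$, the sum of the terms with $|S|=k$ is
\begin{equation}\label{Wk}
\frac1{k!}\oint_{\partial\mathcal D}\!\!\cdots\oint_{\partial\mathcal D}F(w_1,\dots,w_k)\,
\frac{\prod_{r\neq s}(w_r-w_s)}{\prod_{r,s=1}^k\omega(w_r,w_s)}\prod_{r=1}^k\Big(\prod_{l=1}^L\frac{\omega(w_r,y_l)}{w_r-y_l}\Big)\frac{dw_r}{2\pi\ii}.
\end{equation}
Indeed, the nonzero residues are those at which $(w_1,\dots,w_k)$ is an ordering of some $y_S$, and each of them equals the term of (\ref{WSum}) indexed by $S$. By continuity, $W(y)-1$ is the sum of (\ref{Wk}) over $1\leq k\leq L$ also when all $y_l=\sqrt q$.

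It remains to bound (\ref{Wk}) at that point. By Lemma \ref{TriLem} and (\ref{Tri}), $E(w)$ is an entry of a product of $k(k+1)/2$ matrices of the form $R_j(w_rw_s)/b(w_rw_s)$ or $K(w_r)/(\alpha g(w_r))$. Each acts on at most two tensor factors and has entries bounded on $\mathcal D$. So their $\ell^1$ operator norms are at most a constant $C_1$, and $|E(w)|\leq C_1^{k(k+1)/2}$. Next, $|\Pi(w)|\leq\rho^{nk}$. The rest of the integrand consists of $O(k^2+kL)$ factors, each bounded on the contours by a constant. Since $k\leq L$, the modulus of (\ref{Wk}) is at most $(C_2^L\rho^n)^k/k!$ for a constant $C_2\geq1$.

If $C_2^L\rho^n\leq1$, then summing over $k\geq1$ gives $1-W_{n,L}\leq2C_2^L\rho^n$. Otherwise this bound is trivial. So we may take $C=2C_2$.
\end{proof}

\subsection{Fluctuations of the number of particles}\label{Sect.3.3}

From now on $q>1$ and $\beta>0$, so that $0<\xi<a<1$. The quadratic $d(u)$ has one positive and one negative root, and we denote the negative root by $-\theta$. The Tracy-Widom distribution functions $F_{\mathrm{GOE}}$ and $F_{\mathrm{GSE}}$ are normalized as in \cite{He}.

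\begin{theorem}\label{TW}
Let $q>1$, and assume that $0<\beta<\alpha\leq1$ or $\alpha=\beta=1$. There is a constant $c_0=c_0(q,z,\alpha,\beta)$ such that the following holds as $L\to\infty$ with $n\geq c_0L$. Let $X=|\nu|$, where $\nu$ has law $\mathbb P_{n,L}$.
\begin{itemize}
\item[(a)] If $1-\alpha\leq\xi(1-\beta)$, then
\begin{equation}\label{Scale1}
\frac{(1+a)X-2aL}{(a(1-a)L)^{1/3}}
\end{equation}
converges in distribution. The limit is $F_{\mathrm{GSE}}$ if the inequality is strict, and $F_{\mathrm{GOE}}$ if equality holds. In particular, it is $F_{\mathrm{GOE}}$ for the absorbing-and-emitting model.
\item[(b)] If $1-\alpha>\xi(1-\beta)$, then $\theta<1$, and
\begin{equation}\label{Scale2}
\frac{(1+a\theta)(1+a\theta^{-1})X-\big(2a^2+a(\theta+\theta^{-1})\big)L}{\big(a(1-a^2)(\theta^{-1}-\theta)L\big)^{1/2}}
\end{equation}
converges in distribution to a standard Gaussian.
\end{itemize}
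\end{theorem}

Each double row adds at most two particles, so $X\leq2n$. Hence the conclusions fail unless $n$ is at least of order $L$.

The proof combines Theorem \ref{TV} with the following result, which we state in our notation. The parameters $q,t,\nu$ of \cite{He} are our $1/q,\gamma,\theta$, and the height function $h(L,L)$ there is our $X$.

\begin{theorem}[{He, \cite[Theorem 1.4]{He}}]\label{HeThm}
Let $q>1$, $0<a<1$, $\theta>0$, $0\leq\gamma<1$ and $\gamma\theta<1$. Suppose that $d(u)=\alpha(1+u/\theta)(1-\gamma\theta u)$, so that $\beta=\gamma\alpha$. Let $X$ be the number of particles under the probability vector $\Theta(a,\dots,a)\ket{[L]}$, and let $L\to\infty$. Then (\ref{Scale1}) converges in distribution to $F_{\mathrm{GSE}}$ if $\theta>1$, and to $F_{\mathrm{GOE}}$ if $\theta=1$. If $\theta<1$, then (\ref{Scale2}) converges to a standard Gaussian.
\end{theorem}

The absorbing-and-emitting cap has $\gamma=\theta=1$, so it lies outside these hypotheses. The next lemma handles it by trading a change of cap for one extra line, in the spirit of \cite{BR}.

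\begin{lemma}\label{Couple}
Let $X$ and $\widetilde X$ be the numbers of particles under $\Theta(a,\dots,a)\ket{[L]}$ for $(\alpha,\beta,\kappa)=(1,1,0)$ and for $(\alpha,\beta,\kappa)=(1,q^{-1},1-q^{-1})$, respectively. They can be coupled so that $\widetilde X-X\in\{0,1\}$.
\end{lemma}

\begin{proof}
For the first cap, $K(u)$ is the constant matrix $J$ that exchanges $\ket0$ and $\ket1$. For the second cap, $d(u)=(1+u)(1-u/q)$ and $g=b$. So at the parameter $a$ it absorbs with probability $b(a)$ and emits with probability $b(a)/q$.

Use the first cap on $L+1$ positions, and consider $M_{(v_0,v^*),(v_0,v)}$, where $v_0$ is the parameter of position $1$ and $v=(v_1,\dots,v_L)$. We factor this operator along two paths, set $v_0=1$ and $v_1=\cdots=v_L=a$, and apply it to $\ket{[L+1]}$. All factors become one of the stochastic matrices $J$, $R_j(a)$ and $R_j(a^2)$. So the two paths give two ways of sampling one random configuration.

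On the first path, we move $v_0$ to position $L+1$, apply $\Theta(v)$ to the positions $1,\dots,L$, and move $v_0$ back. The first stage fixes the full state, and the last stage conserves particles. So the total number of particles is distributed as $X+1$.

On the second path, we follow (\ref{Tri}) on the positions $2,\dots,L+1$, with each $K(v_r)$ replaced by $R_1(v_0v_r)JR_1(v_r/v_0)$. This becomes $R_1(a)JR_1(a)$. Since $J$ changes the parity of the number of particles at positions $1$ and $2$, exactly one of the two $R$-matrices meets unequal labels. Hence this product changes position $2$ from $1$ to $0$ with probability $b(a)$, and from $0$ to $1$ with probability $b(a)/q$, whatever the label at position $1$. Therefore the positions $2,\dots,L+1$ evolve exactly as under $\Theta(a,\dots,a)$ with the second cap, and the number of particles on them is distributed as $\widetilde X$. The total exceeds this number by $0$ or $1$, which gives the coupling.
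\end{proof}

\begin{proof}[Proof of Theorem \ref{TW}]
Take $\rho$ and $C$ from Theorem \ref{TV}, and any $c_0>\log C/\log(1/\rho)$. Then $d_{\mathrm{TV}}(\mathbb P_{n,L},\pi_L)\to0$, so it suffices to prove the assertions under $\pi_L$.

Suppose that $0<\beta<\alpha\leq1$, and put $\gamma=\beta/\alpha<1$. Then $d(u)=\alpha(1+u/\theta)(1-\gamma\theta u)$. From (\ref{Par}) we get
\[
\xi\,d(1)=(1-\xi)\big((1-\alpha)+\xi(1-\beta)\big),\qquad
\xi\,d(-1)=(1+\xi)\big(\xi(1-\beta)-(1-\alpha)\big).
\]
The first identity shows that $d(1)>0$, so $\gamma\theta<1$. The second shows that $\theta-1$ has the same sign as $\xi(1-\beta)-(1-\alpha)$. Both (a) and (b) now follow from Theorem \ref{HeThm}.

Finally, suppose that $\alpha=\beta=1$, so that $\kappa=0$. The second cap in Lemma \ref{Couple} has $\theta=1$ and $\gamma=1/q<1$. By Theorem \ref{HeThm}, the variable $\widetilde X$, scaled as in (\ref{Scale1}), converges to $F_{\mathrm{GOE}}$. By Lemma \ref{Couple}, the same is true for $X$.
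\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} J. Baik and E. M. Rains. Algebraic aspects of increasing subsequences; The asymptotics of monotone subsequences of involutions. \emph{Duke Math. J.} 109 (2001), 1--65 and 205--281.

\bibitem{BBCW} G. Barraquand, A. Borodin, I. Corwin, and M. Wheeler. Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process. \emph{Duke Math. J.} 167 (2018), 2457--2529.

\bibitem{BFK} R. E. Behrend, I. Fischer, and C. Koutschan. Diagonally symmetric alternating sign matrices. arXiv:2309.08446.

\bibitem{BCG} A. Borodin, I. Corwin, and V. Gorin. Stochastic six-vertex model. \emph{Duke Math. J.} 165 (2016), 563--624.

\bibitem{BK} A. Bufetov and S. Korotkikh. Observables of stochastic colored vertex models and local relation. \emph{Comm. Math. Phys.} 386 (2021).

\bibitem{Che} I. V. Cherednik. Factorizing particles on a half-line and root systems. \emph{Theoret. Math. Phys.} 61 (1984), 977--983.

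\bibitem{GGGMW} A. Garbali, C. Gazi, J. de Gier, W. Mead, and M. Wheeler. On transition probabilities for the ASEP on the half-line. arXiv:2611.12258.

\bibitem{GGMW} A. Garbali, J. de Gier, W. Mead, and M. Wheeler. Symmetric functions from the six-vertex model in half-space. \emph{Ann. Henri Poincar\'e} (2025). Numbering as in arXiv:2312.14348.

\bibitem{GMRW} J. de Gier, W. Mead, D. Remenik, and M. Wheeler. Pfaffian transition probability and correlation kernel of TASEP in half-space. arXiv:2512.02286.

\bibitem{GL} V. Gorin and K. Liechty. Boundary statistics for the six-vertex model with DWBC. arXiv:2310.12735.

\bibitem{HK} A. M. Hamel and R. C. King. U-turn alternating sign matrices, symplectic shifted tableaux and their weighted enumeration. \emph{J. Algebraic Combin.} 21 (2005), 395--421.

\bibitem{He} J. He. Boundary current fluctuations for the half-space ASEP and six-vertex model. \emph{Proc. Lond. Math. Soc.} 128 (2024). Numbering as in arXiv:2303.16335.

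\bibitem{Iva} D. Ivanov. Symplectic ice. In \emph{Multiple Dirichlet Series, L-functions and Automorphic Forms}, Progr. Math. 300, Birkh\"auser, 2012.

\bibitem{Kup} G. Kuperberg. Symmetry classes of alternating-sign matrices under one roof. \emph{Ann. of Math.} 156 (2002), 835--866.

\bibitem{Mot1} K. Motegi. Izergin-Korepin analysis on the wavefunctions of the $U_q(sl_2)$ six-vertex model with reflecting end. arXiv:1711.01064.

\bibitem{Mot2} K. Motegi. Type $B$- and $C$- trigonometric weight functions. arXiv:2610.15344.

\bibitem{Nic} G. Niccoli. Non-diagonal open spin-1/2 XXZ quantum chains by separation of variables: complete spectrum and matrix elements of some quasi-local operators. arXiv:1206.0646.

\bibitem{Skl} E. K. Sklyanin. Boundary conditions for integrable quantum systems. \emph{J. Phys. A} 21 (1988), 2375--2389.

\bibitem{Tsu} O. Tsuchiya. Determinant formula for the six-vertex model with reflecting end. \emph{J. Math. Phys.} 39 (1998), 5946--5951.

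\bibitem{Zho} C. Zhong. Stochastic symplectic ice. \emph{Lett. Math. Phys.} 112 (2022). Numbering as in arXiv:2102.00660.

\bibitem{Zho2} C. Zhong. Colored stochastic vertex models with U-turn boundary. arXiv:2401.06988.

\end{thebibliography}

\end{document}
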